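\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title[Quasiclassical asymptotics via a $\db$-equation]
{Difference equations in the complex plane:
quasiclassical asymptotics via a $\db$-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference equation, complex WKB method, geometric phase,
$\db$-equation}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorems of Fedotov and
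Shchetka on analytic solutions to $\Psi(z+h)=M(z)\Psi(z)$,
$M(z)\in SL(2,\C)$, that have quasiclassical asymptotics in a canonical
domain. We solve the equation explicitly in Lipschitz functions and then
restore analyticity by means of a $\db$-equation on the cylinder
$\C/h\Z$. One argument covers bounded and unbounded domains, and for the
latter it gives a sharper error term.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be an analytic function of a complex variable $z$ with values in
$SL(2,\C)$, and let $h>0$. This paper concerns the behavior, as
$h\to0$, of analytic vector solutions to
\begin{equation}\label{main}
\Psi(z+h)=M(z)\Psi(z).
\end{equation}

For differential equations with a small parameter, such questions are
answered by the complex WKB method, see~\cite{Fe}. Its counterpart for
difference equations goes back to Buslaev and Fedotov~\cite{BF}, who
developed it for the Harper equation. Fedotov and Shchetka treated the
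difference Schr\"odinger equation in bounded domains~\cite{FS17} and,
for potentials that are trigonometric polynomials, in unbounded
ones~\cite{FS18}. In~\cite{FS} they proved that, in any canonical
domain, \eqref{main} has two analytic solutions with simple asymptotics
containing an analog of the Berry phase. See also the later
paper~\cite{F22} on systems, the survey~\cite{F23}, and
\cite{KO,Sh} for recent applications of the method to non-self-adjoint
spectral problems.

We give a new proof of the main theorems of~\cite{FS}. The original
proof inverts the difference operator by a singular integral along a
canonical curve. For bounded domains, it takes the analysis of the
resulting equation from sections 4--6 of~\cite{FS17}. For unbounded
ones, it computes the geometric phase at infinity, removes the diagonal
part of the system by solving two scalar difference equations, and then
follows~\cite{FS18}, using spaces of functions analytic in thin strips,
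contour deformations and the maximum principle. We know of no earlier
proof that avoids this inversion.

Our starting point is that \eqref{main} is easy to solve if analyticity
is not required. By cutting off the leading terms of the asymptotics in
a strip of width $h$ along a canonical curve, we write down a locally
Lipschitz matrix solution $\Phi$. The analytic solutions are the
products $\Phi Z$, where $Z$ is $h$-periodic and satisfies an equation
$\db Z=QZ$. We solve the latter by a Neumann series in a weighted
supremum norm. All the integrals converge absolutely, and neither the
diagonal terms nor the ends of the curve need a separate analysis.
Passing to another curve changes $Z$ by a function with compact support
on the cylinder, and this yields the asymptotics in the whole domain.

Several ingredients are borrowed. The transformation in
section~\ref{ss:S}, the kernel in~\eqref{C} (integrated there along a
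curve), and the use of narrow strips and of uniformly canonical curves
at infinity come from~\cite{FS,FS18}. Equation~\eqref{kato} is Kato's
equation of adiabatic transport~\cite{Ka}. It is classical to regard
solutions to difference equations as sections of a vector bundle, see,
e.g.,~\cite{Pr}, and to correct a smooth solution of a gluing problem
by solving a $\db$-equation, see~\cite[Chapter~I]{Ho}. For the
asymptotic analysis of Riemann--Hilbert problems, a $\db$ method was
developed by McLaughlin and Miller~\cite{MM}. Our area integral is an
average of contour integrals, and so is close to the bounded right
inverses of the difference operator due to Fruchard and
Sch\"afke~\cite{FrS}. No result of these works is used in the proofs.

Section~\ref{s:main} contains the definitions and the theorems. In
section~\ref{s:prel} we study the leading terms and the canonical
curves, and in section~\ref{s:dbar} we solve the $\db$-equation. The
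theorems are proved in section~\ref{s:proof}.

\section{The objects of the complex WKB method and the main theorems}
\label{s:main}
The definitions below are those of~\cite{FS}. We write $z=x+iy$.

\subsection{Assumptions}
The function $M$ is analytic in a domain of $\C$, and
$M_{12}M_{21}\not\equiv0$. Whenever unbounded canonical domains are
discussed, we suppose that
\begin{equation}\label{poly}
M(z)=\sum_{j=-n_u}^{n_d}M_je^{2\pi ijz},\qquad n_u,n_d>0,\qquad
\tr M_{-n_u}\,\tr M_{n_d}\ne0 .
\end{equation}

\subsection{The complex momentum}
The \emph{complex momentum} $p$ is defined by $2\cos p=\tr M$, so that
$M$ has the eigenvalues $e^{\pm ip}$. A point of the domain of $M$ is
\emph{regular} if $\tr M\ne\pm2$ there, and a set is regular if all its
points are. In a simply connected regular domain, we fix an analytic
branch of $p$ and a point $z_0$, and put
\[
\theta(z)=\int_{z_0}^zp(\zeta)\,d\zeta .
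\]

\subsection{The geometric phase}
Let $r^\pm$ be analytic vector functions with $Mr^\pm=e^{\pm ip}r^\pm$
and $r^\pm(z_0)\ne0$. Let $l^\pm$ be the rows $(r_2^\mp,\,-r_1^\mp)$.
The \emph{analytic eigenvectors normalized at $z_0$} are
\begin{equation}\label{V}
V^\pm(z)=\exp\Big(\int_{z_0}^z\Omega_\pm\Big)\,r^\pm(z),\qquad
\Omega_\pm=\mp\frac i2\,dp-\frac{l^\pm\,dr^\pm}{l^\pm r^\pm},
\end{equation}
and the integrals here are the \emph{geometric phases}.
Formula~\eqref{V} makes sense near $z_0$, and Lemma~\ref{le:U} below
shows that $V^\pm$ continue analytically to the whole domain.

\subsection{The canonical curves}
A curve is \emph{vertical} if it has the form $z(y)=x(y)+iy$ with a
piecewise continuously differentiable $x(\cdot)$. It is
\emph{infinite} if $y$ runs over $\R$. Along a vertical curve we set
$s(y)=\im\theta(z(y))$, so that $s'=\re p+x'\im p$. The curve is
\emph{canonical} if
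\begin{equation}\label{can}
0<s'(y)<\pi ,
\end{equation}
where one-sided derivatives are meant at the corners and at the ends.

\subsection{The canonical domains}
A domain is \emph{horizontally connected} if it meets every horizontal
line in a connected set. Such a domain is simply connected. Let $K$ be
regular and horizontally connected, and let $p$ be analytic in $K$.

A bounded $K$ is \emph{canonical} if there are regular points
$z_1,z_2\in\partial K$ such that every point of $K$ lies on a canonical
curve going in $K$ from $z_1$ to $z_2$.

An unbounded $K$ is \emph{canonical} if $x$ is bounded in $K$ and every
point of $K$ lies on an infinite canonical curve contained in $K$.
Removing from $K$ the $\delta$-neighborhood of $\partial K$,
$\delta>0$, one gets an \emph{admissible subdomain}.

\subsection{Main theorems}
Let $K$ be a canonical domain, and let $z_0\in K$.

\begin{theorem}\label{th:local}
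If $h$ is small enough, equation~\eqref{main} has solutions $\Psi^\pm$
analytic in $K$ and such that, uniformly on each compact subset of $K$,
\[
\Psi^\pm(z)=e^{\pm i\theta(z)/h}\big(V^\pm(z)+O(h)\big),\qquad h\to0 .
\]
\end{theorem}

\begin{theorem}\label{th:global}
Let $K$ be unbounded, and let $A$ be an admissible subdomain. There is
$Y>0$ such that the components of the same solutions satisfy
\[
\Psi_j^\pm(z)=e^{\pm i\theta(z)/h}\,V_j^\pm(z)\,(1+O(h)),\qquad
j=1,2,\quad h\to0,
\]
uniformly in $z\in A$ with $|y|\ge Y$.
\end{theorem}

Theorem~\ref{th:local} is Theorem~2.2 of~\cite{FS}.
Theorem~\ref{th:global} implies Theorem~2.3 of~\cite{FS}, where
$M_{22}/M_{11}$ is assumed bounded as $|y|\to\infty$, and where the
asymptotics contains an extra factor $e^g$ with $|g|\le C(1+|z|)h$ in
general.

\section{The leading terms and the canonical curves}\label{s:prel}
The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to
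constants independent of $z$ and $h$. They may depend on the parameter
$\eps\in(0,1)$ introduced below.

\subsection{A larger domain}
We first include $K$ in a regular horizontally connected domain $R$,
and continue $p$ and $\theta$ to $R$.

If $K$ is bounded, we add to it two small regular open rectangles
centered at $z_1$ and $z_2$, with sides parallel to the axes. We take
them so low that a horizontal line meeting both $K$ and a rectangle
meets their intersection. This is possible because $K$ lies between the
horizontal lines through $z_1$ and $z_2$ and contains the inner points
of a vertical curve joining them.

Let $K$ be unbounded. We put $w=e^{2\pi iz}$, $n=n_u$ for $y>0$, and
$w=e^{-2\pi iz}$, $n=n_d$ for $y<0$. Thus $|w|=e^{-2\pi|y|}$.
By~\eqref{poly}, $w^nM$ is a polynomial in $w$ with determinant
$w^{2n}$ and with nonzero trace at $w=0$. So, in a disk centered at
$w=0$, it has distinct eigenvalues $f(w)$ and $w^{2n}/f(w)$, where $f$
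is analytic and does not vanish, and its spectral projections are
analytic in $w$. Hence, if $Y_0$ is large, the half-planes
$|y|\ge Y_0$ are regular. In each of them, any branch of $p$ equals
$\pm2\pi nz$ plus a function of $w$ analytic in the disk, and
\begin{equation}\label{p:inf}
|y|\le|\im p|\le2\pi n|y|+C,\qquad \re p=O(1+|x|).
\end{equation}
We set $R=K\cup\{|y|>Y_0\}$.

In both cases, $R_\eps$ denotes the set of $z\in R$ with
$|x|\le1/\eps$ and $\operatorname{dist}(z,\partial R)\ge\eps$.

\subsection{The eigenvectors}
Let $U$ be the matrix with the columns $U^\pm=e^{\pm ip/2}V^\pm$.

\begin{lemma}\label{le:U}
The matrix $U$ is analytic and invertible in $R$, its determinant is
constant, and $U^{-1}U'$ has zero diagonal. If $K$ is unbounded, then
in each of the half-planes $|y|>Y_0$ the matrix $U$ is a function of
$w$ analytic also at $w=0$.
\end{lemma}

\begin{proof}
Near $z_0$, \eqref{V} gives $l^\pm(U^\pm)'=0$. So $(U^\pm)'$ is
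proportional to $U^\mp$, i.e., $U^{-1}U'$ has zero diagonal, and
$\det U$ is a nonzero constant. Let $P=(M-e^{-ip}I)/(2i\sin p)$ be the
spectral projection for the eigenvalue $e^{ip}$. Differentiating
$PU^+=U^+$ and $PU^-=0$, we get $(U^\pm)'=\pm P'U^\pm$, that is,
\begin{equation}\label{kato}
dU=dP\,(2P-I)\,U .
\end{equation}
The coefficient of this linear equation is analytic in $R$. Therefore
$U$ continues to $R$, and the above identities persist. If $K$ is
unbounded, $P$ is analytic in $w$ in a full disk centered at $w=0$,
and \eqref{kato} shows that so is $U$.
\end{proof}

Consequently, for bounded and unbounded $K$ alike, we have in $R_\eps$
\begin{equation}\label{bounds}
p',\ U,\ U^{-1}=O(1),\qquad p'',\ U',\ U''=O(e^{-2\pi|y|}).
\end{equation}

To control the separate components in Theorem~\ref{th:global}, we use a
weight $\mu\le1$. For bounded $K$ we set $\mu=1$. Let $K$ be unbounded.
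As $M_{12}M_{21}\not\equiv0$, neither component of $U^+$ vanishes
identically. Let $m$ be the order of the zero of $U_1^+U_2^+$ at $w=0$
(it may depend on the sign of $y$), and let $\mu(y)=e^{-2\pi m|y|}$.
Each $U_j^+$ is a power of $w$ times an analytic function that does not
vanish at $w=0$. So, for large $|y|$,
\begin{equation}\label{mu}
|U_1^+U_2^+|\asymp\mu,\qquad U_j^+(z+h)=U_j^+(z)(1+O(h)).
\end{equation}

\subsection{The discrepancy of the leading terms}\label{ss:S}
Let $\Psi_0$ be the matrix with the columns $e^{\pm i\theta/h}V^\pm$.
With $\alpha=\theta/h-p/2$ and $\beta=\theta/h+p/2$, we have
\begin{equation}\label{Psi0}
\Psi_0=U\diag(e^{i\alpha},e^{-i\alpha}),\qquad
M\Psi_0=U\diag(e^{i\beta},e^{-i\beta}).
\end{equation}
We define a matrix $S$ by
\begin{equation}\label{S}
M(z)^{-1}\Psi_0(z+h)=\Psi_0(z)\,(I+S(z)).
\end{equation}

\begin{lemma}\label{le:S}
For small $h$, one has in $R_\eps$
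\[
S_{11},\,S_{22}=O(h^2e^{-2\pi|y|}),\qquad
S_{12}=O(he^{-2\pi|y|})\,e^{-2i\beta},\qquad
S_{21}=O(h\mu)\,e^{2i\beta}.
\]
\end{lemma}

\begin{proof}
The difference $\tau(z)=\alpha(z+h)-\beta(z)$ is the error of the
trapezoid rule:
\begin{equation}\label{tau}
\tau(z)=\frac1h\int_z^{z+h}p\,d\zeta-\frac{p(z)+p(z+h)}2
=O(h^2e^{-2\pi|y|}).
\end{equation}
Put $W=U(z)^{-1}U(z+h)$. By~\eqref{Psi0},
\[
I+S=\begin{pmatrix}
W_{11}e^{i\tau}&W_{12}e^{-i\tau}e^{-2i\beta}\\
W_{21}e^{i\tau}e^{2i\beta}&W_{22}e^{-i\tau}\end{pmatrix}.
\]
By~\eqref{bounds}, $W=I+hU^{-1}U'+O(h^2e^{-2\pi|y|})$, and
$U^{-1}U'=O(e^{-2\pi|y|})$ has zero diagonal. This gives all the
estimates except the one for $S_{21}$ at large $|y|$. That one follows
from~\eqref{mu}, since
$W_{21}\det U=U_1^+(z)U_2^+(z+h)-U_2^+(z)U_1^+(z+h)$.
\end{proof}

\subsection{Canonical curves with common ends}
Let $\gamma_0$ be a vertical curve, with $y$ running over an open
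interval $J$. We denote by $\Gamma_\eps$ the set of vertical curves in
$R_\eps$, with $y\in J$, that coincide with $\gamma_0$ outside some
compact subinterval of $J$ and satisfy
\[
|x'|\le1/\eps,\qquad \eps\le s'\le\pi-\eps .
\]
Let $K_\eps$ be the union of these curves.

\begin{lemma}\label{le:curves}
One can choose $\gamma_0$ so that, for all small $\eps$,
$\gamma_0\in\Gamma_\eps$ and
\begin{itemize}
\item[(a)] $K_\eps$ contains any given compact subset of $K$;
\item[(b)] if $K$ is unbounded and $A$ is a given admissible subdomain,
$K_\eps$ contains $A\cap\{|y|\ge Y\}$ for some $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
In steps 1 and 2 we choose $\gamma_0$ and check that each point of $K$
lies on a curve from some $\Gamma_\eps$.

\textbf{1.} Let $K$ be bounded. We take one canonical curve from $z_1$
to $z_2$ and prolong it at both ends by short tangent segments, so that
it stays in $R$ and remains canonical. This is $\gamma_0$. We attach the
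same two segments to every other canonical curve from $z_1$ to $z_2$.
By compactness, each of the resulting curves belongs to some
$\Gamma_\eps$.\footnote{It would suffice to assume \eqref{can} only at
the inner points. If $\im p(z_1)=0$, then at $z_1$ one has
$s'=p(z_1)\notin\{0,\pi\}$ by regularity. Otherwise $(y,\im\theta)$ are
coordinates near $z_1$, and one replaces a short initial arc by its
chord in these coordinates. The same applies to $z_2$.}

\textbf{2.} Let $K$ be unbounded, and let $Y_1=Y_0+1$. As
$\partial_x\im\theta=\im p$, \eqref{p:inf} shows that $y$ and
$s=\im\theta$ are global coordinates in the half-plane $y\ge Y_1$.
Consider the canonical curves going up from a fixed point of this
half-plane. Along them $s=O(y)$. Also, $\im\theta(iy)=O(y)$, since
$\re p$ is bounded on the imaginary axis. As $|\im p|\ge y$, it follows
that $x$ is bounded, and then so is $x'=(s'-\re p)/\im p$. Both bounds
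are common to all these curves. The half-plane $y\le-Y_1$ is analogous.

To get $\gamma_0$, we take an infinite canonical curve in $K$, keep its
part with $|y|\le Y_1$, and continue this part in both directions with
$s'=\pi/2$. Given $z\in K$, we keep a bounded arc of a canonical curve
through $z$ that ends in the two half-planes $|y|\ge Y_1$. We continue
each end with $s'=\pi/4$ or $s'=3\pi/4$ until it meets $\gamma_0$, and
then follow $\gamma_0$. These curves belong to some $\Gamma_\eps$.

\textbf{3.} Let $z\in K$ lie on a curve from $\Gamma_\eps$. We add to
$x(y)$ small real multiples of a smooth function with compact support
in $J$ that equals $1$ near $\im z$. The new curves belong to
$\Gamma_{\eps/2}$ and cover a neighborhood of $z$. This implies~(a).

\textbf{4.} We prove (b) for $y>0$; for $y<0$ the argument is the same.
Following the canonical curve through a point of $K$ down to the height
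$Y_1$, we see that $-C\le\im\theta\le\pi y+C$ in
$K\cap\{y\ge Y_1\}$. If $z\in A$, then $z\pm\delta/2\in K$, and
$|\partial_x\im\theta|\ge y$ gives
\[
\delta y/2-C\le\im\theta(z)\le(\pi-\delta/2)\,y+C .
\]
So, for large $y$, the straight segment in the coordinates $(y,s)$ from
the point of $\gamma_0$ at the height $Y_1$ to $z$ has slope in
$[\delta/4,\pi-\delta/4]$. We follow $\gamma_0$ up to the height $Y_1$,
go along this segment, and return to $\gamma_0$ as in step 2. By
step~2, all these curves belong to one $\Gamma_\eps$.
\end{proof}

\section{A $\db$-equation on the cylinder}\label{s:dbar}
Below $\db=\frac12(\partial_x+i\partial_y)$ is understood in the sense
of distributions. We use two standard facts: $1/(\pi z)$ is a
fundamental solution of $\db$, and a continuous function annihilated by
$\db$ is analytic.

Let $J$ be an open interval. We identify $h$-periodic functions in the
strip $y\in J$ with functions on a cylinder, and set
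\begin{equation}\label{C}
\cC f(z)=\frac2{ih}\int_J\int_0^h
\frac{f(\zeta)\,d\xi\,d\eta}{e^{2\pi i(\zeta-z)/h}-1},\qquad
\zeta=\xi+i\eta .
\end{equation}
Let $\rho$ be a positive locally Lipschitz function on $J$ such that
\begin{equation}\label{rho}
\eps\le-h\rho'/\rho\le2\pi-\eps\quad\text{almost everywhere}.
\end{equation}

\begin{lemma}\label{le:C}
Let $h\le1$, and let $f$ be measurable. Then
\[
|f|\le e^{-|y|}\ \Longrightarrow\ |\cC f|\le C,\qquad\qquad
|f|\le\rho\ \Longrightarrow\ |\cC f|\le Ch\rho,
\]
where $C$ depends only on $\eps$. In both cases $\cC f$ is continuous
and $\db\,\cC f=f$. Moreover, if $u$ is continuous and has compact
support on the cylinder, and if $\db u$ is bounded, then $u=\cC\db u$.
\end{lemma}

\begin{proof}
If $|f(\zeta)|\le F(\eta)$, then
\[
|\cC f(z)|\le\int_J\kappa\Big(\frac{\eta-y}h\Big)F(\eta)\,d\eta,
\qquad
\kappa(v)=\int_0^1\frac{2\,dt}{|e^{2\pi i(t+iv)}-1|}.
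\]
The function $\kappa$ is locally integrable, because $1/|z|$ is locally
integrable in the plane, and $\kappa(v)\le C\min\{1,e^{2\pi v}\}$ for
$|v|\ge1$. This proves the first estimate. By~\eqref{rho}, the ratio
$\rho(y+hv)/\rho(y)$ is at most $e^{-\eps v}$ for $v>0$ and at most
$e^{(2\pi-\eps)|v|}$ for $v<0$. The substitution $\eta=y+hv$ now gives
the second estimate.

Near its pole, the kernel in~\eqref{C} is $1/(\pi(z-\zeta))$ plus an
analytic function, and the remote part of the integral converges locally
uniformly. So $\cC f$ is continuous and $\db\,\cC f=f$. Finally, extend
$u$ by zero to $\C$. Then $u-\cC\db u$ is entire and bounded, and tends
to zero as $y\to+\infty$. By Liouville's theorem it vanishes.
\end{proof}

Let $\mathcal B_\rho$ be the space of continuous vector functions $Z$
on the cylinder for which $\|Z_1\|=\sup|Z_1|$ and
$\|Z_2\|_\rho=\sup|Z_2|/\rho$ are finite. Let
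$\mathbf e=(1,0)^{\mathrm T}$.

\begin{proposition}\label{pro:Z}
Let $Q$ be a measurable matrix function on the cylinder, and let
\begin{equation}\label{Q}
|Q_{11}|,\,|Q_{22}|\le C_0he^{-|y|},\qquad
|Q_{12}|\le C_0e^{-|y|}/\rho,\qquad |Q_{21}|\le C_0\rho .
\end{equation}
For $h\le h_0$, the equation
\begin{equation}\label{int}
Z=\mathbf e+\cC(QZ)
\end{equation}
has a unique solution in $\mathcal B_\rho$. It satisfies $\db Z=QZ$ and
\begin{equation}\label{Z}
|Z_1-1|\le Ch,\qquad |Z_2|\le Ch\rho .
\end{equation}
The constants $h_0$ and $C$ depend only on $\eps$ and $C_0$.
\end{proposition}

\begin{proof}
For $N=\cC(QZ)$, Lemma~\ref{le:C} gives
\[
\|N_1\|\le C\big(h\|Z_1\|+\|Z_2\|_\rho\big),\qquad
\|N_2\|_\rho\le Ch\big(\|Z_1\|+h\|Z_2\|_\rho\big).
\]
We equip $\mathcal B_\rho$ with the norm
$\|Z_1\|+h^{-1/2}\|Z_2\|_\rho$. Then the operator $Z\mapsto N$ has norm
at most $Ch^{1/2}$. So, for small $h$, \eqref{int} has a unique
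solution, and its norm is at most $2$. Now the second inequality yields
$\|Z_2\|_\rho\le Ch$, and then the first one yields $\|Z_1-1\|\le Ch$.
The equality $\db Z=QZ$ follows from Lemma~\ref{le:C}.
\end{proof}

\section{The proofs of Theorems~\ref{th:local} and~\ref{th:global}}
\label{s:proof}
It is enough to construct $\Psi^+$. Indeed, replace $M$ by $-M$ and $p$
by $\pi-p$. This preserves our assumptions and condition~\eqref{can},
interchanges $V^+$ and $V^-$, and turns $\theta$ into
$\pi(z-z_0)-\theta$. If $\tilde\Psi^+$ is the solution constructed for
$-M$, then $\Psi^-=e^{-i\pi(z-z_0)/h}\tilde\Psi^+$ solves~\eqref{main}
and has the required asymptotics.

We take $\gamma_0$ and $J$ from Lemma~\ref{le:curves} and put
$R_J=\{z\in R:\ y\in J\}\supset K$. We set
$a=1/(4\max\{n_u,n_d\})$ if $K$ is unbounded, and $a=1/4$ otherwise.

\subsection{A Lipschitz solution}\label{ss:Phi}
Let $\gamma\in\Gamma_\eps$. All the constants in this subsection, and
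the required smallness of $h$, depend on $\gamma$ only through $\eps$.
We write points of $R_J$ as $z=z(y)+th$, where $z(y)\in\gamma$ and
$t\in\R$. In the strip $-a\le t\le1-a$, which lies in $R_{\eps/2}$ for
small $h$, we set
\begin{equation}\label{Phi}
\Phi=\Psi_0\,(I+\chi S),\qquad \chi=\max\{0,-t/a\}.
\end{equation}
On the right edge of the strip $\chi=0$, and on the left edge $\chi=1$.
So, by~\eqref{S}, $\Phi(z+h)=M(z)\Phi(z)$ for $z$ on the left edge. As
$R$ is horizontally connected, this equation extends $\Phi$ to a
locally Lipschitz matrix solution to~\eqref{main} in $R_J$. Note that
$\Phi=\Psi_0$ on $\gamma$, and that the values of $\Phi$ on a
horizontal line depend only on the point where $\gamma$ meets it.

With $b_+=\max\{b,0\}$, we define
\begin{equation}\label{weight}
\rho(y)=\mu(y)\,\big|e^{2i\beta(z(y))}\big|\,e^{2a\,(\im p(z(y)))_+}.
\end{equation}

\begin{lemma}\label{le:Phi}
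For small $h$, the weight $\rho$ satisfies~\eqref{rho}, the matrix
$\Phi$ is invertible, and $Q=-\Phi^{-1}\db\Phi$ is $h$-periodic and
satisfies~\eqref{Q}.
\end{lemma}

\begin{proof}
Since $\ln|e^{2i\beta}|=-2s/h-\im p$ on $\gamma$, and since $p'$, $x'$
and $\mu'/\mu$ are bounded, $-h\rho'/\rho=2s'+O(h)$. This
proves~\eqref{rho}.

Let $-a\le t\le0$. Then $\beta(z)=\beta(z(y))+tp(z(y))+O(h)$. Hence
\[
\mu\,|e^{2i\beta(z)}|\le C\rho,\qquad
|e^{-2i\beta(z)}|\le Ce^{2a|\im p(z(y))|}/\rho\le Ce^{\pi|y|}/\rho ,
\]
where the last inequality uses~\eqref{p:inf} and the choice of $a$. By
Lemma~\ref{le:S},
\[
S_{12}=O(he^{-\pi|y|}/\rho),\qquad S_{21}=O(h\rho),\qquad
S_{11},\,S_{22},\,\det S=O(h^2e^{-\pi|y|}).
\]
Therefore $\det(I+\chi S)=1+O(h^2)$, and $\Phi$ is invertible. As $M$
is analytic, $\db\Phi$ satisfies~\eqref{main} together with $\Phi$, and
so $Q$ is periodic. It vanishes for $0<t<1-a$, and for $-a<t<0$
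\[
Q=-(I+\chi S)^{-1}S\,\db\chi
=-\frac{S+\chi\,(\det S)\,I}{\det(I+\chi S)}\,\db\chi .
\]
Since $|\db\chi|\le C/h$, we get~\eqref{Q}.
\end{proof}

For a continuous vector function $Z$, the product $\Phi Z$
solves~\eqref{main} if and only if $Z$ is $h$-periodic. The Leibniz
rule applies to products with the locally Lipschitz matrices
$\Phi^{\pm1}$, and $\db(\Phi Z)=\Phi\,(\db Z-QZ)$. Thus,
\begin{equation}\label{equiv}
\Phi Z\ \text{ is an analytic solution to \eqref{main}}
\iff Z\ \text{ is $h$-periodic and }\ \db Z=QZ .
\end{equation}

\subsection{The analytic solution}
Let $\Phi^0$, $Q^0$ and $\rho^0$ correspond to the curve $\gamma_0$.
For small $h$, Proposition~\ref{pro:Z} gives
$Z^0\in\mathcal B_{\rho^0}$ with $Z^0=\mathbf e+\cC(Q^0Z^0)$. We define
\[
\Psi^+=\Phi^0Z^0 .
\]
By~\eqref{equiv}, this is a solution to~\eqref{main} analytic in
$R_J\supset K$.

Now we fix $\eps$ and take any $\gamma\in\Gamma_\eps$, with its $\Phi$,
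$Q$ and $\rho$. For small $h$, put $Z=\Phi^{-1}\Psi^+$.
By~\eqref{equiv}, $Z$ is periodic and $\db Z=QZ$. For $y$ outside a
compact subinterval of $J$, the curves $\gamma$ and $\gamma_0$
coincide, and so $Z=Z^0$ and $\rho=\rho^0$. Hence
$Z\in\mathcal B_\rho$, and $Z-Z^0$ has compact support on the cylinder.
By Lemma~\ref{le:C},
\[
Z-Z^0=\cC\db(Z-Z^0)=\cC(QZ)-\cC(Q^0Z^0).
\]
So $Z$ solves~\eqref{int}, and therefore satisfies~\eqref{Z}. Recall
that $\Phi=\Psi_0$ on $\gamma$. We have proved that, for small $h$ and
uniformly in $z\in K_\eps$,
\begin{equation}\label{key}
\Psi^+=\Psi_0\begin{pmatrix}
1+O(h)\\ O\big(h\mu\,e^{2a(\im p)_+}\big)\,e^{2i\beta}\end{pmatrix}.
\end{equation}

\subsection{Completing the proofs}
A compact subset of $K$ lies in some $K_\eps$ by
Lemma~\ref{le:curves}(a). On it, $p$ and $V^\pm$ are bounded, and
$e^{2i\beta}=e^{ip}e^{2i\theta/h}$. So \eqref{key} gives
$\Psi^+=e^{i\theta/h}(V^++O(h))$. This proves
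Theorem~\ref{th:local}.\qed

\medskip
Let $K$ be unbounded. We apply Lemma~\ref{le:curves}(b) to the
admissible subdomain defined by $\delta/2$ instead of $\delta$. This
gives $\eps$ and $Y$ such that $z,\,z-h\in K_\eps$ whenever $z\in A$,
$|y|\ge Y$ and $h<\delta/2$. We increase $Y$ so that \eqref{p:inf}
and~\eqref{mu} hold for $|y|\ge Y$. As $U$ is bounded, \eqref{mu} shows
that
\begin{equation}\label{comp}
\mu\,|U_j^-|\le C\,|U_j^+|,\qquad j=1,2 .
\end{equation}
In each of the half-planes $|y|\ge Y$, the sign of $\im p$ is constant.

If $\im p>0$, then
$|e^{2i(\beta-\alpha)}|\,e^{2a\im p}=e^{-2(1-a)\im p}\le1$.
So \eqref{key}, the first formula in~\eqref{Psi0} and~\eqref{comp} give
\[
\Psi_j^+=e^{i\alpha}\big(U_j^+(1+O(h))+O(h\mu)\,U_j^-\big)
=e^{i\alpha}\,U_j^+\,(1+O(h)).
\]

If $\im p<0$, we write $\Psi^+(z)=M(z-h)\Psi^+(z-h)$ and
apply~\eqref{key} at $z-h$. The second formula in~\eqref{Psi0}
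and~\eqref{comp} give
\[
\Psi_j^+(z)=e^{i\beta(z-h)}\,U_j^+(z-h)\,(1+O(h))
=e^{i\alpha(z)}\,U_j^+(z)\,(1+O(h)),
\]
where the last step uses~\eqref{tau} and~\eqref{mu}. Since
$e^{i\alpha}U^+=e^{i\theta/h}V^+$, Theorem~\ref{th:global} is
proved.\qed

\begin{thebibliography}{99}

\bibitem{BF}
{\sc V.~Buslaev and A.~Fedotov},
{\em The complex WKB method for Harper equation},
St. Petersburg Math. J., 6 (1995), pp.~495--517.

\bibitem{Fe}
{\sc M.~V.~Fedoryuk},
{\em Asymptotic Analysis. Linear Ordinary Differential Equations},
Springer, Berlin, 1993.

\bibitem{F22}
{\sc A.~Fedotov},
{\em The complex WKB method for a system of two linear difference
equations}, St. Petersburg Math. J., 33 (2022), pp.~405--425.

\bibitem{F23}
{\sc A.~Fedotov},
{\em Complex WKB method (one-dimensional linear problems on the complex
plane)}, Math. Notes, 114 (2023), no.~6.

\bibitem{FS17}
{\sc A.~Fedotov and E.~Shchetka},
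{\em The complex WKB method for difference equations in bounded
domains}, J. Math. Sci. (N.Y.), 224 (2017), pp.~157--169.

\bibitem{FS18}
{\sc A.~Fedotov and E.~Shchetka},
{\em Complex WKB method for a difference Schr\"odinger equation with
the potential being a trigonometric polynomial},
St. Petersburg Math. J., 29 (2018), pp.~363--381.

\bibitem{FS}
{\sc A.~Fedotov and E.~Shchetka},
{\em Difference equations in the complex plane: quasiclassical
asymptotics and Berry phase}, arXiv:1910.09445 (2019).

\bibitem{FrS}
{\sc A.~Fruchard and R.~Sch\"afke},
{\em Analytic solutions of difference equations with small step size},
J. Difference Equ. Appl., 7 (2001), pp.~651--684.

\bibitem{Ho}
{\sc L.~H\"ormander},
{\em An Introduction to Complex Analysis in Several Variables},
3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{Ka}
{\sc T.~Kato},
{\em On the adiabatic theorem of quantum mechanics},
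J. Phys. Soc. Japan, 5 (1950), pp.~435--439.

\bibitem{KO}
{\sc F.~Klopp and I.~Oltman},
{\em The spectrum of the discrete Mathieu operator with nonreal
coupling}, arXiv:2610.27487 (2026).

\bibitem{MM}
{\sc K.~T.-R.~McLaughlin and P.~D.~Miller},
{\em The $\db$ steepest descent method and the asymptotic behavior of
polynomials orthogonal on the unit circle with fixed and exponentially
varying nonanalytic weights},
Int. Math. Res. Pap. (2006), Art. ID 48673.

\bibitem{Pr}
{\sc C.~Praagman},
{\em Fundamental solutions for meromorphic linear difference equations
in the complex plane, and related problems},
J. Reine Angew. Math., 369 (1986), pp.~101--109.

\bibitem{Sh}
{\sc B.~Shapiro},
{\em The enigma of locally Toeplitz matrices. I. Discrete
Schr\"odinger operators with complex potential},
arXiv:2611.09301 (2026).

\end{thebibliography}
\end{document}
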